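\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\diam}{diam}
\newcommand{\sa}{s\alpha}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On the complexity and the periods of backward attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The special $\alpha$-limit set ($\sa$-limit set) of a point collects the accumulation points of all its backward orbits. On the interval it is always both $F_\sigma$ and $G_\delta$, while on the square it may fail to be Borel. We determine what happens on every Peano continuum $X$. All $\sa$-limit sets of all maps of $X$ are $F_\sigma$ if and only if $X$ is a graph. They are all Borel if and only if they are all $G_\delta$, and this happens exactly when only countably many points of $X$ lie outside its free intervals. We also construct a single polynomial map of the cube, with rational coefficients, whose $\sa$-limit sets cut out every nonempty analytic subset of a Cantor set. For interval maps we prove a Sharkovsky theorem for $\sa$-limit sets, which lists all sets of periods that can occur in them. This solves a problem and confirms a conjecture of Hant\'akov\'a and Roth. We also prove their conjecture on the Birkhoff center of graph maps, and answer their questions on generic maps and on the Baire class of backward attractors.
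\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $f$ be a continuous map of a compact metric space $X$ into itself. The distant future of a point $x$ is described by its $\omega$-limit set, which is always compact. When $f$ is not invertible, $x$ may have uncountably many pasts. Hero~\cite{Hero} united the limit sets of all of them in the \emph{special $\alpha$-limit set} $\sa(x)$. Such a union has no evident topological regularity, and Kolyada, Misiurewicz, and Snoha~\cite{KMS} asked how complicated it can be.

For interval maps, Hant\'akov\'a and Roth~\cite{HR} proved that $\sa(x)$ need not be closed, but is always both $F_\sigma$ and $G_\delta$. They used Blokh's description of maximal $\omega$-limit sets~\cite{Blokh}. Jackson, Mance, and Roth~\cite{JMR} proved that $\sa(x)$ is analytic in every system, and found non-Borel examples in a subshift and in the square. Closedness is known for monotone maps of regular curves~\cite{DM} and for non-degenerate intervals under the map induced on subcontinua of $[0,1]$~\cite{JO}. Limit sets of single backward orbits of graph maps were studied in~\cite{FHO}. These results leave open which property of the space separates the interval from the square.

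Our main result, Theorem~\ref{th:main}, answers this for all Peano continua. Let $S(X)$ be the set of points which have no open neighborhood homeomorphic to $(0,1)$. There are exactly three cases.
\begin{itemize}
\item If $X$ is a graph, then all $\sa$-limit sets are both $F_\sigma$ and $G_\delta$.
\item If $X$ is not a graph and $S(X)$ is countable, then all $\sa$-limit sets are $G_\delta$, but some are not $F_\sigma$.
\item If $S(X)$ is uncountable, then some $\sa$-limit sets are not Borel.
\end{itemize}
The infinite star and the Hawaiian earring belong to the second case. The Gehman dendrite, the Sierpi\'nski carpet, and compact connected manifolds of dimension at least two belong to the third. The positive statements rest on a local fact, valid in every compact metric space and independent of Blokh's theory: inside a free interval, $\sa(x)$ contains all of its two-sided accumulation points.

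On the interval, regularity of the map helps. Piecewise monotone maps, and so all polynomials, have only closed $\sa$-limit sets~\cite[Corollary 39]{HR}. Snoha asked for sufficient conditions for closedness in general systems, see~\cite[Section 6]{HR}. We show that in dimension three even a polynomial map with rational coefficients can have non-Borel $\sa$-limit sets (Theorem~\ref{th:poly}). In~\cite{JMR} the complexity is built into the map. Here the map is fixed, and an arbitrary analytic set is encoded in one coordinate of the point $x$.

Hant\'akov\'a and Roth also asked what becomes of Sharkovsky's theorem inside a $\sa$-limit set.

\begin{problem}\cite[Problem 52]{HR}\label{prob:periods}
Describe the sets of periods which the cycles lying in a $\sa$-limit set of an interval map can have.
\end{problem}

\begin{conjecture}\cite[Conjecture 51]{HR}\label{conj:three}
If such a set of periods contains $3$, then it meets $\{n,2n\}$ for every $n$.
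\end{conjecture}

Theorem~\ref{th:periods} solves the problem completely and proves the conjecture. For example, period three implies all periods except possibly $1$, $2$, and $4$.

The closure of $\sa(x)$ is called the \emph{$\beta$-limit set} $\beta(x)$. It was proposed in~\cite{HR} as the backward attractor of $x$.

\begin{conjecture}\cite[Conjecture 50]{HR}\label{conj:graph}
For a graph map, the Birkhoff center coincides both with $\{y: y\in\beta(y)\}$ and with the union of all $\beta$-limit sets.
\end{conjecture}

We prove this in Theorem~\ref{th:center}. We also show that a generic interval map has only closed $\sa$-limit sets, and that $x\mapsto\beta(x)$ is of Baire class one for every surjective interval map. This answers Problems 45 and 49 of~\cite{HR}.

Section~\ref{sec:terminology} fixes the notation. Section~\ref{sec:peano} proves the main theorem, and Section~\ref{sec:poly} constructs the polynomial map. Section~\ref{sec:beta} applies the tools of Section~\ref{sec:peano} to $\beta$-limit sets. Section~\ref{sec:periods} deals with periods, and Section~\ref{sec:open} lists open problems.

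\section{Terminology}\label{sec:terminology}

All maps of spaces are continuous, ``countable'' includes finite, and $\N=\{1,2,\ldots\}$. A \emph{branch} of $x$ is a sequence $(x_n)_{n\geq0}$ with $x_0=x$ and $f(x_{n+1})=x_n$. The set $\sa(x)=\sa(x,f)$ consists of the limits of convergent subsequences of branches of $x$. We write
\[
\beta(x)=\overline{\sa(x)},\quad \Delta(x)=\beta(x)\setminus\sa(x),\quad \Pre(x)=\bigcup_{n\geq0}f^{-n}(x),\quad \Orb(U)=\bigcup_{n\geq0}f^n(U).
\]
The set $\sa(x)$ is invariant and lies in $\overline{\Pre(x)}$. If $z\in\Pre(x)$, then $\sa(z)\subset\sa(x)$. The sets of periodic and recurrent points are $\Per(f)$ and $\Rec(f)$, and $\overline{\Rec(f)}$ is the \emph{Birkhoff center}.

A \emph{Peano continuum} is a non-degenerate, compact, connected, locally connected metric space. We use the following standard facts~\cite{Kuratowski,Nadler}. Peano continua are the non-degenerate metric images of $[0,1]$. Sufficiently close points in them are joined by uniformly small arcs. Hence a map from a closed subset of $[0,1]$ into a Peano continuum extends to $[0,1]$ so that the closure of each gap goes onto an arc or a point. The union of a Peano continuum with a sequence of arcs which meet it, and whose diameters tend to zero, is a Peano continuum. A map from a closed subset of a compact metric space into a dendrite extends to the whole space.

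A \emph{free interval} is an open subset of $X$ homeomorphic to $(0,1)$. The complement $S(X)$ of the union of all free intervals is compact. We call $y$ a \emph{star point} if there are arcs $[y,e_1],\ldots,[y,e_r]$, $r\geq1$, disjoint except at $y$, such that $\bigcup_i[y,e_i)$ is open. The arcs determine the \emph{sides} of $y$. If $T$ is the side given by $[y,e_i]$, then a \emph{$T$-neighborhood} is an open subarc $(y,z)$ with $z\in(y,e_i)$. It is an open set with two boundary points. A \emph{star neighborhood} consists of $y$ and one $T$-neighborhood, called a \emph{leg}, for each side $T$. A \emph{graph} is a Peano continuum consisting of star points. We give graphs a length metric.

A set is \emph{analytic} if it is empty or a continuous image of $\N^{\N}$. A Cantor set has analytic subsets which are not Borel~\cite{Kechris}. As in~\cite{JMR}, we handle such sets through trees. Let $A=\pi(\N^\N)$ with $\pi$ continuous. List the finite words over $\N$ as $w_0=\emptyset,w_1,w_2,\ldots$, each word after its prefixes. For $k\geq1$ let $p(k)<k$ be the index of $w_k$ with its last letter deleted. A \emph{path} is a sequence $0=k_0,k_1,\ldots$ with $p(k_{j+1})=k_j$. If $c_k=\pi(w_k111\cdots)$, then
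\begin{equation}\label{eq:tree}
(c_{k_j})_j \text{ converges along every path, and $A$ is the set of these limits.}
\end{equation}

\section{The complexity of special $\alpha$-limit sets on Peano continua}\label{sec:peano}

\begin{theorem}[Trichotomy]\label{th:main}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item If $X$ is a graph, then all $\sa$-limit sets of maps of $X$ are both $F_\sigma$ and $G_\delta$. Some of them are not closed.
\item If $X$ is not a graph and $S(X)$ is countable, then all $\sa$-limit sets of maps of $X$ are $G_\delta$. Some surjective map has one which is not $F_\sigma$.
\item If $S(X)$ is uncountable, then there is a Cantor set $K_0\subset X$ such that every nonempty analytic subset of $K_0$ equals $\sa(x,f)\cap K_0$ for some surjective $f$ and some $x$. In particular, some $\sa$-limit sets are not Borel.
\end{enumerate}
\end{theorem}

The upper bounds come from the next two theorems, proved in Sections~\ref{sec:free} and~\ref{sec:graphs}. The examples are built in Section~\ref{sec:brush}.

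\begin{theorem}[Free Intervals]\label{th:free}
Let $f$ be a map of any compact metric space $X$. If $y$ lies in a free interval and $\sa(x)$ accumulates on $y$ from both sides, then $y\in\sa(x)$. Consequently $\Delta(x)\setminus S(X)$ is countable.
\end{theorem}

\begin{theorem}[Graphs]\label{th:graph}
For a graph map, every point of $\Delta(x)$ is isolated in $\Delta(x)$. If $\Delta(x)\neq\emptyset$, then $f$ has a wandering interval, i.e.\ a free interval with pairwise disjoint forward images.
\end{theorem}

\subsection{Free intervals}\label{sec:free}

We follow the orbits of one-sided neighborhoods, as is done for Blokh's prolongation sets~\cite{Blokh} and in the proof of~\cite[Theorem 27]{HR}.

A connected set $U$ \emph{returns} if $f^k(U)\cap U\neq\emptyset$ for some $k\geq1$. Then $\bigcup_j f^{jk}(U)$ is connected and $f^k$-invariant. So $\Orb(U)$ has finitely many components, and $f$ maps them into one another cyclically. Let $c(U)$ be their number and let $C(U)$ be the one containing $U$. Thus
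\begin{equation}\label{eq:cyclic}
z\in\Orb(U) \text{ and } f^n(z) \text{ lie in the same component if and only if } c(U)\mid n.
\end{equation}
If $U'\subset U$ also returns, then $C(U')\subset C(U)$ and $c(U)\mid c(U')$.

Let $T$ be a side of a star point $y$. We say that
\begin{itemize}
\item $T$ is \emph{returning} if every $T$-neighborhood $U$ returns, and \emph{solenoidal} if moreover $c(U)\to\infty$ as $U$ shrinks;
\item $T$ is \emph{active} for $x$ if every $T$-neighborhood meets $\sa(x)$;
\item $T$ \emph{covers} a side $T'$ of $y$, \emph{through} the $T'$-neighborhood $W$, if $W\subset\Orb(U)$ for every $T$-neighborhood $U$.
\end{itemize}
Covering is a transitive relation. For returning $T$, a branch is \emph{adapted to $T$} if for every $T$-neighborhood $U$ and every component $D$ of $\Orb(U)$, one of any $c(U)$ consecutive terms lies in $\overline D$. This is a closed condition on the branch.

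\begin{lemma}\label{lem:cover}
If $T$ covers itself through $W$, and $W$ meets $\Pre(x)$, then $y\in\sa(x)$.
\end{lemma}
\begin{proof}
Take $z_0\in W\cap\Pre(x)$. Given $z_{k-1}\in W$, choose a $T$-neighborhood $U\subset W$ of diameter less than $1/k$ which misses $z_{k-1}$. There are $z_k\in U$ and $n_k\geq1$ with $f^{n_k}(z_k)=z_{k-1}$. The points $z_k$ form a subsequence of a branch of $x$ and converge to $y$.
\end{proof}

\begin{lemma}\label{lem:active}
Let $T$ be active for $x$. Then $T$ is returning, $x\in\Orb(U)$ for every $T$-neighborhood $U$, and $x$ has a branch adapted to $T$. If $y\notin\sa(x)$, then there are a side $T'$ and a $T'$-neighborhood contained in $C(U)$ for every $T$-neighborhood $U$. In particular, $T$ then covers $T'$.
\end{lemma}
\begin{proof}
Each $T$-neighborhood $U$ is visited infinitely often by some branch of $x$. So $U$ returns and that whole branch lies in $\Orb(U)$. Any branch in $\Orb(U)$ runs through the components of $\Orb(U)$ in reverse cyclic order. Choose such branches for a shrinking sequence of $T$-neighborhoods and pass to a coordinatewise convergent subsequence. The limit is a branch of $x$ adapted to $T$.

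If every star neighborhood of $y$ contains some $C(U)$, then this branch accumulates on $y$. So if $y\notin\sa(x)$, some star neighborhood $V$ contains no $C(U)$. A connected set which accumulates on $y$ and misses a point in each leg of $V$ lies in $V$. Hence each $C(U)$ contains a leg of $V$. The sets $C(U)$ are nested, so one leg lies in all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Both sides of $y$ are active. If $y\notin\sa(x)$, then each side covers some side by Lemma~\ref{lem:active}. By transitivity, one of the sides covers itself. As $\Pre(x)$ accumulates on $y$ from that side, Lemma~\ref{lem:cover} gives $y\in\sa(x)$, a contradiction.

Only countably many points of a subset of the line are isolated from one side, and countably many free intervals cover $X\setminus S(X)$. This proves the second claim.
\end{proof}

\subsection{Graphs}\label{sec:graphs}

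In this subsection $f$ is a graph map. For the interval, the first lemma is~\cite[Theorem 3.2]{KMS}.

\begin{lemma}\label{lem:periodic}
If $y\in\overline{\Pre(x)}$ is periodic, then $y\in\sa(x)$.
\end{lemma}
\begin{proof}
We may assume that $x$ is not on the orbit of $y$. Let $m$ be the period of $y$ and $g=f^m$. Let $\mathcal T\neq\emptyset$ be the set of sides from which $\Pre(x)$ accumulates on $y$. Choose a star neighborhood $V$ such that $x\notin\bigcup_{i<m}f^i(V)$, and such that $\Pre(x)$ meets only the legs on sides from $\mathcal T$. Choose a star neighborhood $V'\subset V$ with $g(V')\subset V$.

Let $T\in\mathcal T$, let $U\subset V'$ be a $T$-neighborhood, and take $z\in U\cap\Pre(x)$. The map $g$ sends a point of $V\cap\Pre(x)$ to a point which reaches $x$ in $m$ fewer steps. So there is a first $j$ with $g^j(z)\notin V'$, and $g^j(z)\in V\cap\Pre(x)$ lies on a side $T'\in\mathcal T$. By induction, $g^i([y,z])$ contains the arc $[y,g^i(z)]$ of the star $V$ for $i\leq j$. Hence $\Orb(U)$ contains the leg of $V'$ on the side $T'$.

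One side $T'$ serves for arbitrarily small $U$. So every side in $\mathcal T$ covers a side in $\mathcal T$, and one of them covers itself. Apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $T$ be a returning, non-solenoidal side of a non-periodic point $y$. Then $T$ covers itself, and $y\in\sa(y)$.
\end{lemma}
\begin{proof}
For small $T$-neighborhoods $U$, the number $c(U)$ has a constant value $c$. So the invariant set $N=\bigcap_U\overline{\Orb(U)}$ is a union of $c$ continua, and $\partial N$ is finite. We have $y\in N$, and a small $T$-neighborhood $W$ either lies in $N$ or misses $N$.

Suppose $W$ misses $N$, so that $y\in\partial N$. Choose $\eta>0$ such that for $b,b'\in\partial N$ the inequalities $d(z,b)<\eta$ and $d(f(z),b')<\eta$ imply $f(b)=b'$. Choose $U\subset W$ of diameter less than $\eta$ with $\Orb(U)$ in the $\eta$-neighborhood of $N$. Take $z\in U$ and $k\geq 1$ with $f^k(z)\in U$. Since $N$ is invariant, the points $f^i(z)$, $0\leq i\leq k$, are outside $N$. So each is within $\eta$ of some $b_i\in\partial N$, where we may take $b_0=b_k=y$. Then $f(b_i)=b_{i+1}$ and $y$ is periodic, a contradiction.

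Thus $W\subset N$. For small $U$, the set $\Orb(U)$ is dense in $W$ and has $c$ components, so it omits at most $c+1$ points of $W$. The omitted set grows as $U$ shrinks. After shortening $W$, we see that $T$ covers itself through $W$.

Now fix a $T$-neighborhood $U$ with $\overline U\subset W\cup\{y\}$, and put
\[
Y_n=\bigcup_{i=1}^nf^i(\overline U),\qquad Y=\bigcup_nY_n,\qquad F=\bigcap_n\overline{Y\setminus Y_n}.
\]
If $f^k(U)$ meets $U$, then $Y$ and all $Y_n$ have at most $k$ components. Connected subsets of a graph have boundaries of bounded cardinality, so the sets $Y\setminus Y_n$ have a bounded number of components. Their lengths tend to zero, and therefore $F$ is finite. Since $Y\setminus Y_{n+1}\subset f(Y\setminus Y_n)$, we have $F\subset f(F)$. So $F$ consists of periodic points and $y\notin F$.

Each point of $W$ lies in the orbit of a smaller $T$-neighborhood which misses it. Hence $W\subset Y$ and $y\in\overline Y$. It follows that $y$ lies in one of the closed sets $Y_n$. As $y$ is not periodic, $\Pre(y)$ meets $\overline U\setminus\{y\}\subset W$. Lemma~\ref{lem:cover} gives $y\in\sa(y)$.
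\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
A point $y\in\Delta(x)$ has an active side. It is not periodic by Lemma~\ref{lem:periodic}, and all its active sides are solenoidal by Lemmas~\ref{lem:bounded} and~\ref{lem:cover}. Lemma~\ref{lem:active} gives a free interval contained in sets $C(U)$ with $c(U)$ arbitrarily large. It is wandering by~\eqref{eq:cyclic}.

Suppose that $\Delta(x)$ accumulates on $y\in\Delta(x)$ from a side $T$. Then $T$ is active. Let $U_0$ be any $T$-neighborhood. Choose $y'\in\Delta(x)\cap U_0$ such that both components $V_1,V_2$ of $U_0\setminus\{y'\}$ meet $\Delta(x)$. Both then meet $\sa(x)$, so $f^{k_i}(V_i)$ meets $V_i$ for some $k_i\geq1$. On an active side of $y'$ take a neighborhood $U'$ with $c'=c(U')>\max\{k_1,k_2\}$. By~\eqref{eq:cyclic}, $C(U')$ contains neither $V_1$ nor $V_2$, so $C(U')\subset U_0$.

Since $x\in\Orb(U')$, there is $r$ such that $f^r(x)$, $f^{r+c'}(x)$, and $f^{r+2c'}(x)$ lie in $U_0$. Take a $T$-neighborhood $U$ with $c(U)>2c'$. These three points lie in three different components of $\Orb(U)$. At most two components meet $\partial U_0$, so one of them lies in $U_0$. A branch of $x$ adapted to $T$ therefore visits $\overline{U_0}$ infinitely often. As $U_0$ was arbitrary, $y\in\sa(x)$, a contradiction.
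\end{proof}

\subsection{Continua which are not graphs}\label{sec:brush}

A \emph{brush} in a Peano continuum $X$ consists of a Peano subcontinuum $B$, a compact totally disconnected set $\Lambda\subset B$, and a sequence of pairwise disjoint arcs $H_n$, called \emph{hairs}. We require that $\diam H_n\to0$, that $H_n$ meets $B$ exactly in one of its endpoints $b_n\notin\Lambda$, and that $\Lambda$ is the set of accumulation points of $(b_n)$. We call $b_n$ the \emph{base} of $H_n$.

\begin{lemma}\label{lem:brush}
If $X$ is not a graph, it contains a brush in which $\Lambda$ is one point. If $S(X)$ is uncountable, it contains a brush in which $\Lambda$ is a Cantor set.
\end{lemma}
\begin{proof}
\emph{Step 1: If $B_0$ is a Peano subcontinuum, then any nonempty compact totally disconnected set $\Lambda$ of non-isolated points of $\partial B_0$ occurs in a brush.} Take a sequence $(l_n)$ in $\Lambda$ which accumulates at every point of $\Lambda$. We construct disjoint arcs, each meeting $B_0$ in one endpoint. At step $n$, pick $c\in\partial B_0$ within $1/n$ of $l_n$ and not on the earlier arcs. Join a nearby point outside $B_0$ to $c$ by an arc of diameter less than $1/n$ which misses the earlier arcs, and stop this arc at its first point in $B_0$. Finally, cut each arc in two. Add the inner halves to $B_0$ to get $B$, and use the outer halves as hairs.

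\emph{Step 2: $S(X)$ is uncountable.} By Step 1, it suffices to find a Peano subcontinuum with uncountable boundary. An arc can meet $S(X)$ only in its endpoints and its boundary points. So we may assume that every arc meets $S(X)$ in a countable set. Take Cantor sets $\Lambda\subset K\subset S(X)$ with $\Lambda$ nowhere dense in $K$. Embed $\Lambda$ in $[0,1]$ and extend the inverse map over the gaps by arcs. The image $B_0$ is a Peano continuum containing $\Lambda$ and only countably many points of $K\setminus\Lambda$. Every neighborhood of a point of $\Lambda$ contains uncountably many points of $K\setminus\Lambda$. Hence $\Lambda\subset\partial B_0$.

\emph{Step 3: $X$ is not a graph.} If some arc has infinite boundary, use Step 1. Otherwise every arc meets $S(X)$ in a finite set. Let $o$ be a point which is not a star point. Every arc starting at $o$ has an initial segment $[o,e]$ with $(o,e)$ disjoint from $S(X)$, and hence open in $X$.

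Suppose that such segments $[o,e_1],\ldots,[o,e_r]$, disjoint except at $o$, have been chosen. Their union is not a neighborhood of $o$. So some point $z$ outside the union is joined to $o$ by an arc missing $e_1,\ldots,e_r$. The connected set $(o,z]$ misses the boundary of each $(o,e_i)$ and is not contained in $(o,e_i)$, so it is disjoint from it. This gives a further segment, as short as we like. We obtain infinitely many segments with diameters tending to zero. Their inner halves form $B$, and their outer halves are the hairs.
\end{proof}

\begin{lemma}\label{lem:extend}
Given a brush, let $Z$ be the union of $\Lambda$ and some, but not all, of the hairs. Let $g:Z\to B\cup Z$ be a map with $g(Z\cap B)\subset B$. Then $g$ extends to a surjective map $f:X\to X$ such that, for $x\in Z\setminus B$, only the branches of $x$ contained in $Z\setminus B$ can accumulate at points of $Z$.
\end{lemma}
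\begin{proof}
Let $H_*$ be an omitted hair, with base $b_*$. The compact totally disconnected set $(Z\cap B)\cup\{b_*\}$ embeds in $[0,1]$. Extend the embedding to a map $r:B\to[0,1]$. For each hair $H_n\subset Z\cup H_*$, attach to $[0,1]$ a vertical segment of length $2^{-n}$ at $r(b_n)$. This gives a dendrite $D$. Extend $r$ by mapping each of these hairs homeomorphically onto its segment, and then extend it to $r:X\to D$. The map $r$ is injective on $Z$, and the segment $E=r(H_*)$ misses $r(Z)$.

Define $h=g\circ (r|_Z)^{-1}$ on $r(Z)$. Extend $h$ over $[0,1]$ with values in $B$, and over $E$ by a path which fills $X$. Then $f=h\circ r$ is surjective and extends $g$. The sets $B$ and $Y=B\cup Z$ are invariant, and $f^{-1}(X\setminus Y)\subset r^{-1}(E)$. A branch of $x$ which stays in $Y$ stays in $Y\setminus B=Z\setminus B$. Any other branch eventually stays outside $Y$, and hence in $r^{-1}(E)$. This set is closed and misses $Z$.
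\end{proof}

\begin{proposition}\label{prop:notFsigma}
If $X$ is not a graph, then some surjective map of $X$ has a $\sa$-limit set which is not $F_\sigma$.
\end{proposition}
\begin{proof}
Take a brush with $\Lambda=\{o\}$. Omit one hair and call the others $H_0,H_1,\ldots$. Write the points of $H_n$ as $(n,t)$, $t\in[0,1]$, with $b_n=(n,0)$. Let $K\subset[\frac12,1]$ be a Cantor set with bounded gaps $G_k=(a_k,d_k)$, $k\geq1$.

Put $g(o)=o$, and $g(n,t)=(n-1,t)$ for $n\geq1$. Put $g(0,t)=o$ when $t$ is in no $G_k$. As $t$ crosses $\overline{G_k}$, let $g(0,t)$ travel inside $B$ from $o$ to $b_k$, climb $H_k$ to the height $a_k$, and come back. We choose these paths with diameters tending to zero, so $g$ is continuous. Extend $g$ by Lemma~\ref{lem:extend} and let $x=(0,\frac14)$.

For $t>0$, the $g$-preimages of $(n,t)$ are $(n+1,t)$ and, if $n\geq1$ and $t\leq a_n$, at least one point of $\{0\}\times G_n$. There are no others. So a branch in $Z\setminus B$ which visits $H_0$ at height $t$ can return to $H_0$ only in a gap to the right of $t$, and every such gap is available. Thus $\sa(x)\cap H_0$ consists of the limits of strictly increasing sequences of gaps:
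\[
\sa(x)\cap H_0=\{0\}\times\big(K\setminus\{\min K,d_1,d_2,\ldots\}\big).
\]
By the Baire category theorem, a Cantor set with a countable dense subset removed is not $F_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $S(X)$ is countable, then $\Delta(x)$ is countable by Theorem~\ref{th:free}. So $\sa(x)=\beta(x)\setminus\Delta(x)$ is $G_\delta$. With Proposition~\ref{prop:notFsigma} this proves (2).

On a graph, $\Delta(x)$ is discrete by Theorem~\ref{th:graph}. It is therefore open in its closure, and so it is $G_\delta$. Hence $\sa(x)$ is also $F_\sigma$. For a non-closed example, retract $X$ onto an arc and compose with the interval map in~\cite[Theorem 42]{HR}. This proves (1).

For (3), take a brush in which $\Lambda$ is a Cantor set. Write $\Lambda=\{o\}\cup\bigcup_{n\geq0}K_n$, where the sets $K_n=\{n\}\times K$ are disjoint, relatively open copies of a Cantor set $K$, converging to $o$. Let $A\subset K$ be nonempty and analytic, with $c_k$ and $p(k)$ as in~\eqref{eq:tree}. Omitting at least one hair, choose distinct hairs $H_{k,n}$, $k,n\geq0$, with bases within $2^{-k-n}$ of $(n,c_k)$. Let $Z$ be their union with $\Lambda$.

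Put $g(n,c)=(n-1,c)$ for $n\geq1$, and send $o$, $K_0$, and $H_{0,0}$ to $o$. On the remaining hairs let $g$ act by base-preserving homeomorphisms
\[
H_{k,n}\to H_{k,n-1}\quad(n\geq1),\qquad H_{k,0}\to H_{p(k),k}\quad(k\geq1).
\]
If distinct hairs converge to $(n,c)$ with $n\geq1$, then their images converge to $(n-1,c)$. If they converge to a point of $K_0\cup\{o\}$, then their images converge to $o$. So $g$ is continuous. Extend it by Lemma~\ref{lem:extend} and let $x$ be the free end of $H_{0,0}$.

After visiting $H_{k,0}$, a branch of $x$ in $Z\setminus B$ runs through $H_{k,1},H_{k,2},\ldots$. It either continues forever, or passes from $H_{k,l}$ to $H_{l,0}$ for some $l$ with $p(l)=k$. Every such $l$ is available. Only the visits to the hairs $H_{k,0}$ can accumulate in $K_0$. By~\eqref{eq:tree}, $\sa(x)\cap K_0=\{0\}\times A$.
\end{proof}

\section{A polynomial map with non-Borel special $\alpha$-limit sets}\label{sec:poly}

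In this section $I=[-1,1]$.

\begin{theorem}\label{th:poly}
There are a polynomial map $F:I^3\to I^3$ with rational coefficients and a Cantor set $\Gamma\subset I^3$ such that every nonempty analytic subset of $\Gamma$ equals $\sa(x,F)\cap\Gamma$ for some $x\in I^3$.
\end{theorem}

The first two coordinates of $x$ will have a unique past, which acts as a program for the third coordinate. A nonconstant polynomial is not locally constant, so the instructions must tolerate small errors. We achieve this with overlapping images, as in the blenders of Bonatti and D\'iaz~\cite{BD}.

\subsection{The map}

Consider the cubic polynomials
\[
g(u)=u+(1-u^2)(t-au),\qquad (a,t)\in\Pi=[-\tfrac13,\tfrac{31}{10}]\times[-\tfrac1{10},\tfrac1{10}].
\]
They fix $\pm1$ and map $I$ onto $I$. Indeed, $1-g(u)=(1-u)\big(1-(1+u)(t-au)\big)$, where $(1+u)(t-au)\leq\frac15+\max\{\frac a4,-2a\}<1$, and the bound $g\geq-1$ is symmetric.

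We attach to the symbols $\sL,\sR,\sC,\sB$ the parameters $(\frac14,-\frac1{16})$, $(\frac14,\frac1{16})$, $(-\frac14,0)$, $(3,0)$, respectively. Let $M=[-\frac18,\frac18]$. Using $g'(u)=1-a-2tu+3au^2$, one checks that the following properties hold on small closed discs $\Pi_{\sL},\Pi_{\sR},\Pi_{\sC},\Pi_{\sB}\subset\Pi$ centered at these parameters.
\begin{itemize}
\item On $\Pi_{\sL}\cup\Pi_{\sR}$ we have $g'>0$ on $I$ and $g'\leq\frac9{10}$ on $[-\frac13,\frac13]$. The sign of $g(u)-u$ is opposite to that of $u$ for $\frac13\leq|u|<1$. Moreover, $g(M)\supset[-\frac18,0]$ on $\Pi_{\sL}$ and $g(M)\supset[0,\frac18]$ on $\Pi_{\sR}$.
\item On $\Pi_{\sC}$ we have $g'\geq\frac13$ on $I$ and $g'\geq\frac65$ on $M$. The sign of $g(u)-u$ is that of $u$ for $\frac18\leq|u|<1$. So $g^{-1}$ contracts $M$ into itself.
\item On $\Pi_{\sB}$ we have $g(-\frac18)>\frac18$ and $g(\frac18)<-\frac18$. So each point of $M$ has a preimage in $M$ and another in $(\frac18,1)$.
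\end{itemize}

Let $q$ be the Chebyshev polynomial of degree six and let $J=[-\frac9{10},\frac9{10}]$. The set $q^{-1}(J)$ consists of six disjoint closed intervals on which $|q'|>2$. Let $\delta>0$ be the least distance between two of them. The four inner ones lie in $J$, and we name them $J_{\sL},J_{\sR},J_{\sC},J_{\sB}$. By the Weierstrass theorem, there are polynomials $a(s),t(s)$ with rational coefficients such that $s\mapsto(a(s),t(s))$ maps $I$ into $\Pi$ and each $J_\sigma$ into $\Pi_\sigma$. Let $g_s$ be the cubic with these parameters. Fix a rational $\lambda\in(0,1)$ with $2\lambda<(1-\lambda)\delta$, and define
\[
\Phi(s,v)=\big(q(s),\,(1-\lambda)s+\lambda v\big),\qquad F(s,v,u)=\big(\Phi(s,v),\,g_s(u)\big).
\]
By the choice of $\lambda$, a point of $J\times I$ has at most one $\Phi$-preimage in $I^2$.

A \emph{program} is a sequence $\omega\in\{\sL,\sR,\sC,\sB\}^{\N}$. Given $s_0\in J$ and a program, define $s_n\in J_{\omega_n}$ by $q(s_n)=s_{n-1}$, and put
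\[
v_n=(1-\lambda)\sum_{j\geq0}\lambda^js_{n+1+j}.
\]
Then $(s_n,v_n)_n$ is the only $\Phi$-branch of $(s_0,v_0)$. So the continuous map $\iota(s_0,\omega)=(s_0,v_0)$ is injective, and by compactness it is an embedding. Also
\begin{equation}\label{eq:shift}
(s_n,v_n)=\iota(s_n,\omega_{n+1}\omega_{n+2}\cdots).
\end{equation}
Let $s_*$ be the fixed point of $q$ in $J_{\sC}$, and let $u_*$ be the fixed point of $g_{s_*}$ in $M$. Put
\[
\gamma(c)=(\iota(s_*,c),u_*),\qquad \Gamma=\gamma\big(\{\sL,\sR\}^{\N}\big).
\]

\subsection{The program}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $A\subset\{\sL,\sR\}^{\N}$ be nonempty and analytic, with $c_k$ and $p(k)$ as in~\eqref{eq:tree}. We construct $\omega$ such that $x=(\iota(s_*,\omega),0)$ satisfies $\sa(x)\cap\Gamma=\gamma(A)$.

The branches of $x$ are the sequences $(s_n,v_n,u_n)$ with $u_0=0$ and $g_{s_n}(u_n)=u_{n-1}$. The possible values of $u_n$ form a finite set $U_n\subset(-1,1)$, which depends only on $\omega_1,\ldots,\omega_n$. So we can write $\omega$ one symbol at a time, knowing the current set $U_n$.

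We mark some points of $U_n$ with numbered tokens, starting with token $0$ on $u_0=0$. Whenever a symbol is appended, each token moves to one of its preimages, chosen arbitrarily unless specified. Different tokens thus remain on different points. Stage $k=1,2,\ldots$ has five steps.
\begin{enumerate}
\item Append $\sC$ until token $p(k)$ is in $M$. Outside $M$ it moves inwards and cannot jump over $M$, so this takes finitely many steps by compactness of $\Pi_{\sC}$.
\item Append $\sB$. Place a new token $k$ on a preimage in $M$ of the position of token $p(k)$. Move token $p(k)$ to a different preimage.
\item Append $\sL$ or $\sR$ repeatedly, choosing each symbol so that token $k$ stays in $M$. While another point stays in $[-\frac13,\frac13]$, its distance from token $k$ grows by a factor of at least $\frac{10}9$ per step. So it leaves this interval, and then tends monotonically to $1$ or $-1$. Stop when all points other than token $k$ are within $\frac12 3^{-k}$ of $\pm1$.
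\item Append $\sC$ exactly $k$ times. Let $n_k$ be the time reached and $\tau_k\in M$ the position of token $k$. All other points of $U_{n_k}$ satisfy $|u|\geq\frac12$.
\item Append the first $k$ symbols of $c_k$.
\end{enumerate}

In step (4), both $s$ and token $k$ move by uniform contractions. Hence $s_{n_k}\to s_*$ and, since $g_s$ depends continuously on $s$, also $\tau_k\to u_*$. By step (5) and~\eqref{eq:shift}, the distance from $(s_{n_k},v_{n_k},\tau_k)$ to $\gamma(c_k)$ tends to zero. For any path $(k_j)$, one branch of $x$ follows the tokens $k_0,k_1,\ldots$ in turn. It has $u_{n_{k_j}}=\tau_{k_j}$ for all $j\geq1$. By~\eqref{eq:tree} we get $\gamma(A)\subset\sa(x)$.

Conversely, suppose that a subsequence of some branch converges to $\gamma(c)\in\Gamma$. By~\eqref{eq:shift}, all but finitely many times $n$ of the subsequence satisfy $\omega_n=\sC$ and $\omega_{n+1}\in\{\sL,\sR\}$. This happens only at the times $n_k$. Since $u_*\in M$, we eventually have $u_{n_k}=\tau_k$ along the subsequence. So the set $\mathcal K=\{k\geq1:u_{n_k}=\tau_k\}$ is infinite, and $c$ is a limit of points $c_k$ with $k\in\mathcal K$, $k\to\infty$.

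A term of a branch determines all earlier terms. So if $k\in\mathcal K$ and $1\leq j<k$, then at time $n_j$ the branch is on token $i$, where $i$ is the largest of $p(k),p(p(k)),\ldots,0$ not exceeding $j$. Thus $j\in\mathcal K$ exactly when $j$ is in this list. It follows that $\mathcal K\cup\{0\}$ is a path, and $c\in A$.
\end{proof}

\section{Properties of $\beta$-limit sets}\label{sec:beta}

\subsection{The Birkhoff center of a graph map}

The next theorem proves Conjecture~\ref{conj:graph}.

\begin{theorem}\label{th:center}
For every graph map, $\overline{\Rec(f)}=\{y:y\in\beta(y)\}=\bigcup_x\beta(x)$.
\end{theorem}
\begin{proof}
All $\sa$-limit sets of a graph map lie in $\overline{\Rec(f)}$, see~\cite{SXL} and~\cite[Section 1]{FHO}. So we need only show that $y\in\overline{\Rec(f)}$ implies $y\in\beta(y)$.

For interval maps this follows from known results. If $y$ lies in some $\sa$-limit set, then $y\in\sa(y)$ by~\cite{Hero}. Otherwise $y$ is a nonrecurrent point of a solenoidal set, by the proof of~\cite[Theorem 38]{HR}, and then $y\in\beta(y)$ by~\cite[Theorem 33]{HR}.

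For a graph map we may assume that $y$ is not periodic. Then recurrent points accumulate on $y$ from some side $T$, and $T$ is returning. If $T$ is not solenoidal, use Lemma~\ref{lem:bounded}. Otherwise choose a $T$-neighborhood $U$ with $c=c(U)$ larger than the number of vertices in a triangulation of the graph. Some component $D$ of $\Orb(U)$ contains no vertex, so $\overline D$ is an arc or a point. Let $g=f^c|_{\overline D}$, and take $0\leq i<c$ with $f^i(U)\subset D$.

A recurrent point $r\in U$ is also recurrent for $f^c$, and $f^i(r)\in\Rec(g)$. The closed set $f^{c-i}(\overline{\Rec(g)})$ contains $f^{jc}(r)$ for all $j\geq1$. So it contains every such $r$, and therefore $y$. Write $y=f^{c-i}(y')$ with $y'\in\overline{\Rec(g)}$. By the interval case, $y'\in\beta(y',g)\subset\beta(y,f)$. The last set is invariant, so it contains $y$.
\end{proof}

\subsection{Generic interval maps}

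\begin{corollary}
For a comeager set of interval maps in the uniform metric, $\sa(x)=\beta(x)$ for all $x$.
\end{corollary}
\begin{proof}
Fix an open interval $W$ with rational endpoints. The maps for which two of the intervals $f^n(W)$ have overlapping interiors form an open set. This set contains every piecewise linear map whose slopes are at least $4$ in absolute value. Indeed, such a map at least doubles the length of an interval containing no full lap, so the lengths of $f^n(W)$ are bounded away from zero. These maps are dense. Hence a generic map has no wandering interval, and Theorem~\ref{th:graph} applies.
\end{proof}

\subsection{The Baire class of the backward attractor}

The function $x\mapsto\omega(x)$ of an interval map need not be of Baire class one~\cite{BrC}. Backward attractors behave better, although they can depend discontinuously on $x$~\cite[Example 9]{HR}.

\begin{theorem}\label{th:baire}
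For every surjective interval map, $x\mapsto\beta(x)$ is of Baire class one with respect to the Hausdorff metric, i.e.\ preimages of open sets are $F_\sigma$.
\end{theorem}
\begin{proof}
Put $E(V)=\{x:\sa(x)\cap V\neq\emptyset\}$. Call a set \emph{simple} if it is a finite union of intervals and closed sets.

\emph{Step 1: $E(\{y\})$ is simple.} If $y$ has period $m$, then by Lemma~\ref{lem:periodic} $E(\{y\})$ is the intersection of the sets $\Orb(V)$, over a shrinking family of interval neighborhoods $V$ of $y$. Each of these subsets of the line has at most $m$ components, and so has their intersection.

Let $y$ be non-periodic. Then $E(\{y\})$ is the union, over the sides $T$, of the sets $E_T$ of points having a branch which accumulates on $y$ from $T$. Suppose $E_T\neq\emptyset$, so that $T$ is returning. It suffices to find a simple set between $E_T$ and $E(\{y\})$. If $T$ is not solenoidal, it covers itself through some $W$ by Lemma~\ref{lem:bounded}, and $\Orb(W)$ will do by Lemma~\ref{lem:cover}. If $T$ is solenoidal, take the closed set of points having a branch adapted to $T$. It contains $E_T$. A branch which accumulates on $y$ from $T$ visits any given $T$-neighborhood $U_0$ three times. For small $U$ these visits are in three different components of $\Orb(U)$, and one of these components lies in $U_0$. So every adapted branch accumulates on $y$.

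\emph{Step 2: $E(V)$ is simple for each relatively open interval $V$.} Let $H$ be the convex hull of $V\cap\Per(f)$. Each point of $H$ lies in a compact, possibly degenerate, subinterval of $V$ with periodic endpoints. Such an interval is contained in one of its forward images, so $\Orb(H)\subset E(V)$. The set $\Orb(H)$ is a finite union of intervals. All $\sa$-limit sets lie in $\overline{\Rec(f)}=\overline{\Per(f)}$, see~\cite[Section 2]{HR}, so $\sa(x)\cap V\subset\overline H$. If $\sa(x)$ meets the interior of $H$, then $x\in\Orb(H)$. Hence $E(V)$ is the union of $\Orb(H)$ and at most two sets $E(\{y\})$.

\emph{Step 3.} For open $O$, the set $\{x:\beta(x)\cap O\neq\emptyset\}=E(O)$ is $F_\sigma$ by Step 2. For closed $K$, the set $\{x:\beta(x)\cap K\neq\emptyset\}$ equals $\bigcap_nE(O_n)$, where $O_n$ is the open $\frac1n$-neighborhood of $K$. Each $O_n$ is a finite union of intervals, so this set is $G_\delta$. Thus the sets in the usual subbase of the hyperspace have $F_\sigma$ preimages, which proves the theorem.
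\end{proof}

\section{Periods in special $\alpha$-limit sets of interval maps}\label{sec:periods}

For an interval map, let $P(x,f)$ be the set of periods of the cycles contained in $\sa(x)$. By Lemma~\ref{lem:periodic}, using $\beta(x)$ gives the same set. Write
\[
3\succ5\succ7\succ\cdots\succ2\cdot3\succ2\cdot5\succ\cdots\succ4\succ2\succ1
\]
for the strict Sharkovsky order. We count $1=2^0$ as a power of two.

\begin{theorem}\label{th:periods}
A set $A\subset\N$ equals $P(x,f)$ for some interval map $f$ and some point $x$ if and only if the following hold for every $m\in A$.
\begin{enumerate}
\item[(P1)] $A$ contains every $n\prec m$ which is not a power of two.
\item[(P2)] If $2^j\prec m$, then $A$ contains $2^j$ or $2^{j+1}$.
\item[(P3)] If $m=2^kq$ with $q\geq3$ odd, then $A$ contains $2^j$ for all $j\geq k+3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $3\in P(x,f)$, then $\N\setminus P(x,f)$ is one of $\emptyset$, $\{1\}$, $\{2\}$, $\{4\}$, $\{1,4\}$, and all five cases occur. In particular, Conjecture~\ref{conj:three} holds.
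\end{corollary}

\subsection{The conditions are necessary}

We use standard tools of combinatorial dynamics~\cite{ALM,BC}. The use of fundamental loops to find orientation-preserving cycles goes back to Misiurewicz and Nitecki~\cite{MN}.

Let $Q$ be a cycle of $f$ of period $m\geq2$. Its \emph{basic intervals} are the closed intervals between consecutive points of $Q$. Its \emph{connect-the-dots map} $L$ agrees with $f$ on $Q$ and is affine on basic intervals. Write $I\to J$ if $L(I)\supset J$. A \emph{loop} $I_0\to\cdots\to I_{n-1}\to I_0$ is \emph{primitive} if it does not repeat a shorter loop. It is \emph{positive} if $L$ decreases on an even number of its terms, and \emph{negative} otherwise. A point $p$ \emph{follows} it if $f^i(p)\in I_{i\bmod n}$ for all $i\geq0$. We make two observations.

First, if a periodic point $p$ follows a primitive loop of length $n$, then $n$ divides its period. For $p\notin Q$ this holds because its itinerary is unique. For $p\in Q$, the pair $(f^i(p),I_i)$ determines $I_{i+1}$, and $I_i$ is determined when $f^i(p)=\min Q$. So the itinerary repeats after $m$ steps.

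Second, call a loop \emph{isolated} if only one arrow leaves each of its intervals. A primitive isolated loop has distinct intervals, so $n<m$, and $L^n$ maps $I_0$ homeomorphically onto itself. It must interchange the endpoints. So the loop is negative and $m=2n$.

\begin{lemma}\label{lem:section}
Given a primitive loop of length $n$ and $z\in I_0$, the set $\sa(z)$ contains a periodic point $p$ following the loop, of period $n$ or $2n$. If the loop is positive, then the period is $n$, and $z$ has a branch $(z_i)$ such that $z_{kn}\to p$ monotonically. This convergence is strictly monotone unless $f^n(z)=z$.
\end{lemma}
\begin{proof}
For a basic interval $I$ and $y\in L(I)$, put $\sigma_I(y)=\min\{t\in I:f(t)=y\}$. By the intermediate value theorem, this possibly discontinuous function is strictly monotone, in the same direction as $L|_I$. The composition $\sigma=\sigma_{I_0}\circ\cdots\circ\sigma_{I_{n-1}}$ sends $I_0$ into itself, and $f^n\circ\sigma$ is the identity. For a positive loop $\sigma$ is increasing. So $\sigma^k(z)$ converges monotonically to a fixed point of $f^n$, which follows the loop. For a negative loop use $\sigma^2$. The first observation gives the periods.
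\end{proof}

\begin{lemma}\label{lem:visible}
Let $Q\subset\sa(x)$ and consider a primitive loop of length $n$. Then $n$ or $2n$ is in $P(x,f)$, and $n\in P(x,f)$ if the loop is positive. If the loop is not isolated, then some periodic point of $\sa(x)$ follows it.
\end{lemma}
\begin{proof}
If $I_0$ meets $\Pre(x)$, apply Lemma~\ref{lem:section}. Otherwise no interval reachable from $I_0$ meets $\Pre(x)$. Two adjacent basic intervals cannot both miss $\Pre(x)$, since their common endpoint is in $\overline{\Pre(x)}$. So the loop is isolated. It is then negative, and $2n=m\in P(x,f)$.
\end{proof}

A cycle of even period $n$ is a \emph{doubling} if each of its points is adjacent, within the cycle, to its image under the $(n/2)$-th iterate.

\begin{lemma}\label{lem:loops}
If $L$ has a cycle $R$ of period $n\neq m$, then $Q$ has a primitive loop of length $n$. If $n\geq2$ and $R$ is not a doubling, then $Q$ has a positive primitive loop of length $n$.
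\end{lemma}
\begin{proof}
The itinerary of a point of $R$ repeats a primitive loop of some length $d\mid n$. The points which go once around this loop under $L$ form an interval, which $L^d$ maps affinely onto $I_0$. If $d<n$, then this affine map has slope $-1$ and $n=2d$. The loop is then isolated, so $m=2d=n$, a contradiction. Hence $d=n$.

For the second claim we first work with the basic intervals of $R$. Let $r_i=L^i(\min R)$, and let $J_0$ be the leftmost basic interval. Let $J_{i+1}$ be the basic interval with endpoint $r_{i+1}$ such that $J_i\to J_{i+1}$. Then $J_n=J_0$; this is the \emph{fundamental loop} of $R$. The marked endpoint changes sides exactly at the decreasing steps, so the loop is positive. If it repeated a loop of length $d<n$, then $r_i,r_{i+d},r_{i+2d}$ would all be endpoints of $J_i$, and $R$ would be a doubling. So it is primitive.

If $L^n$ is the identity on $J_0$, let $p=r_0$. Otherwise apply Lemma~\ref{lem:section} to the map $L$, this loop, and a point of $J_0$ not fixed by $L^n$. In both cases we get a point $p$ of period $n$ for $L$. As $p\notin Q$, the map $L^n$ is affine near $p$, and its slope is positive by the choice of $p$. By the first paragraph, the itinerary of $p$ with respect to $Q$ is the required loop.
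\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:periods}]
Let $Q\subset\sa(x)$ have period $m\geq2$. By Sharkovsky's theorem, $L$ has cycles of all periods $n\prec m$. So (P2) follows from Lemmas~\ref{lem:loops} and~\ref{lem:visible}. For (P1) and (P3) it suffices to find a cycle of $L$, of the required period, which is not a doubling.

Recall that a pattern $\theta$ (a cyclic permutation of ordered points) \emph{forces} $\eta$ if every interval map exhibiting $\theta$ exhibits $\eta$. This is a partial order, and $\theta$ forces exactly the patterns of its connect-the-dots map~\cite[Chapter 2]{ALM}. Let $n\prec m$ not be a power of two. Among the patterns of period $n$ exhibited by $L$, choose a minimal one $\eta$. Suppose it is a doubling. Its pairs span $n/2$ disjoint intervals which cover one another cyclically, so $\eta$ forces a pattern of period $n/2$. Since $n/2\succ n$, that pattern forces a pattern $\eta'$ of period $n$. By antisymmetry $\eta'\neq\eta$, contradicting minimality. This proves (P1).

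Let $m=2^kq$ with $q\geq3$ odd, and let $j\geq k+3$. The map $L^{2^k}$ has a point of period $q$, so its square $h=L^{2^{k+1}}$ is turbulent. Thus there are points with $h(a)=h(b)=a$ and $h(c)=b$, where $c$ is strictly between $a$ and $b$~\cite[Chapter II]{BC}. Say $a<c<b$. Choose $c=c_0>c_1>\cdots>a$ with $h(c_{i+1})=c_i$. Put $K_0=[c,b]$ and $K_i=[c_i,c_{i-1}]$. Then $h(K_i)\supset K_{i-1}$, and $h(K_0)$ contains every $K_i$.

Let $r=2^{j-k-1}\geq4$. There is a cycle of $h$ which runs through $K_{r-1},\ldots,K_0$. It avoids their endpoints, since these are eventually mapped to $a$. So it has the form $y_1<\cdots<y_r$ with $h(y_i)=y_{i+1}$. Under $L$, the point $y_1$ has period $2^j$, and $y_2$ separates it from $L^{2^{j-1}}(y_1)=y_{1+r/2}$. This proves (P3).
\end{proof}

\subsection{The conditions are sufficient}

Call $A$ \emph{admissible} if it satisfies (P1)--(P3).

\begin{lemma}\label{lem:odd}
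An admissible set $A$ containing an odd number greater than $1$ equals $P(x,f)$ for some $f$ and $x$.
\end{lemma}
\begin{proof}
Let $q$ be the least such number, let $Q$ be a \v Stefan cycle of period $q$, and let $L$ be its connect-the-dots map~\cite{ALM}. The basic intervals can be numbered so that the arrows are
\[
I_1\to I_1,\qquad I_i\to I_{i+1}\ \ (i<q-1),\qquad I_{q-1}\to I_1,I_3,\ldots,I_{q-2},
\]
and $L$ increases only on $I_{q-1}$. Up to rotation, there is exactly one primitive loop $\ell_d$ of each length $d\in\{1,2,4\}$. These three loops are negative, and they are not isolated because $q$ is odd. So $L^d$ has slope less than $-1$ along $\ell_d$, and the only orbit of $L$ following $\ell_d$ is one cycle $O_d$ of period $d$.

For each $d\in\{1,2,4\}\setminus A$, change $L$ near $O_d$ so that $O_d$ becomes an attracting cycle, keeping strict monotonicity on basic intervals. Call the result $f$. We make the changes on neighborhoods so small that their points have the itinerary of the corresponding cycle for four steps. They then follow neither of the other two loops. Hence for $d\in A\cap\{1,2,4\}$ the cycle $O_d$ is still the only orbit following $\ell_d$.

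Each cycle of $f$ other than $Q$ follows a primitive loop of some length $n$, and by monotonicity its period is $n$ or $2n$. So $f$ has no odd period strictly between $1$ and $q$. Let $x\in Q$. The set $P(x,f)$ contains $q$ and is admissible, so it agrees with $A$ outside $\{1,2,4\}$.

Let $d\in\{1,2,4\}$. If $d\in A$, then $O_d\subset\sa(x)$ by Lemma~\ref{lem:visible}. Suppose $d\notin A$. A cycle of period $d$ follows $\ell_d$ or, if $d>1$, possibly $\ell_{d/2}$. The second case is excluded, because $d/2\in A$ by (P2). In the first case the cycle is $O_d$, since $f^d$ decreases along $\ell_d$. But $O_d$ is attracting, so it has a neighborhood which misses $\Pre(x)$. Hence $d\notin P(x,f)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:periods}]
We use two versions of the classical period doubling construction. For a map $g$ of $[0,1]$ and $e\in\{1,2\}$, define $f=D_eg$ by
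\[
f(t)=\tfrac15\big(4+g(5t)\big)\ \text{ on }[0,\tfrac15],\qquad f(t)=t-\tfrac45\ \text{ on }[\tfrac45,1].
\]
If $e=2$, also put $f(t)=1-t$ on $[\frac25,\frac35]$. Extend $f$ affinely over the remaining intervals.

The two outer intervals are mapped into each other, and $f^2|_{[0,1/5]}$ is a rescaled copy of $g$. A branch of $x/5$ either stays in the outer intervals or eventually stays in $[\frac15,\frac45]$. Branches of the second kind exist, since $f([\frac15,\frac45])\supset[0,\frac45]$. For $e=1$ they converge to the central fixed point, because the slope is at most $-\frac43$. For $e=2$ they alternate between the two sides of the invariant interval $[\frac25,\frac35]$, where the slopes are at most $-1$ and equal to $-2$. So they converge to the cycle $\{\frac25,\frac35\}$. Therefore
\begin{equation}\label{eq:double}
P(x/5,D_eg)=2P(x,g)\cup\{e\}.
\end{equation}

The empty set is realized by $f\equiv1$ and $x=0$. Let $A\neq\emptyset$ be admissible and contain no odd number greater than $1$. Then $A'=\{n:2n\in A\}$ is admissible. Put $e=1$ if $1\in A$. Otherwise $2\in A$ by (P2), and we put $e=2$. In both cases $A=2A'\cup\{e\}$.

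Repeat this reduction. If it reaches the empty set or a set covered by Lemma~\ref{lem:odd}, then~\eqref{eq:double} finishes the proof. Otherwise we get $A=A_0,A_1,\ldots$ with $A_i=2A_{i+1}\cup\{e_i\}$ for all $i$. The operators $D_e$ contract the uniform metric by the factor $\frac15$. So the limits $f_i=\lim_lD_{e_i}\cdots D_{e_l}(\mathrm{id})$ exist, and $f_i=D_{e_i}f_{i+1}$. By~\eqref{eq:double}, the sets $P(0,f_i)$ satisfy the same recursion as the sets $A_i$. The recursion decides the membership of each $n$, by induction on the power of two dividing $n$. Hence $P(0,f_0)=A$.
\end{proof}

\section{Open Problems}\label{sec:open}

Polynomial maps have closed $\sa$-limit sets in dimension one, and may have non-Borel ones in dimension three. Our construction needs two coordinates to hold the program, so it leaves one dimension undecided.

\begin{problem}
Can a polynomial map of the square have a non-Borel $\sa$-limit set?
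\end{problem}

The proof of Theorem~\ref{th:poly} uses the skew product structure to make all branches read the same program. A general perturbation destroys this structure.

\begin{problem}
Is there a nonempty $C^1$-open set of maps of a compact manifold, each of which has a non-Borel $\sa$-limit set?
\end{problem}

\begin{problem}
What are the analogues of Theorem~\ref{th:periods} for circle maps and for tree maps?
\end{problem}

\end{document}
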